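\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\KK}{\mathbb K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Universality at the touching point of Angelesco ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Angelesco ensembles for two measures on opposite sides of the origin. Assuming only that the measures are regularly varying at $0$, with possibly different exponents, we find all scaling limits of the correlation kernel there, for arbitrary multi-indices. The limits form a one-parameter family of critical kernels, with a Bessel kernel at either end. For equal exponents the critical kernel is the Angelesco kernel of Deschout and Kuijlaars. Under a Szeg\H{o} condition we compute the scale and the parameter explicitly. For modified Jacobi weights we improve the known error term $O(n^{-1/6})$ to $O(n^{-1/2})$, which is optimal.
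\end{abstract}

\section{Introduction and statement of results}

For orthogonal polynomial ensembles it is well understood which properties of the measure govern the local statistics. At a hard edge, Lubinsky \cite{Lub} replaced analyticity of the weight by regularity and local continuity. Eichinger, Luki\'c and Woracek \cite{ELW} then showed that regular variation of the measure at the edge is necessary and sufficient. These arguments use that the correlation kernel represents an orthogonal projection. In a multiple orthogonal polynomial ensemble the projection is oblique, and critical limits are usually derived from explicit formulas or from a Riemann--Hilbert (RH) analysis with analytic weights.

One such limit occurs when the two intervals of an Angelesco system touch. Deschout and Kuijlaars \cite{DK12} considered
\begin{equation}\label{DKweights}
w_1(x)=(x-a)^\alpha|x|^\beta h_1(x)\ \text{ on }[a,0],\qquad
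w_2(x)=x^\beta(1-x)^\gamma h_2(x)\ \text{ on }[0,1],
\end{equation}
with $\alpha,\beta,\gamma>-1$ and $h_j$ positive and analytic, in the regime
\begin{equation}\label{DKregime}
\vec n=(n,n),\qquad a=-1+\sqrt2\,\tau n^{-1/2},\qquad \ell=(\sqrt2\,n^{3/2})^{-1}.
\end{equation}
They proved that at the scale $\ell$ the kernel tends to a new kernel $\KK^{\rm Ang}(x,y;\tau)$, with error $O(n^{-1/6})$. As far as we know this is still the most general result on the kernel at the touching point. Mehler--Heine formulas for the polynomials are in \cite{DK11,VA} and the references there. Strong asymptotics for wider classes of measures have been developed for disjoint intervals \cite{Yat,ADY}; see also \cite{DY}. In this paper we obtain a counterpart of the local theorem of \cite{ELW} for the touching point.

Put $\Delta_1=(-\infty,0]$, $\Delta_2=[0,\infty)$, $\epsilon_1=-1$, $\epsilon_2=1$ and $j'=3-j$. Let $\mu_j$ be a positive measure on $\Delta_j$ with infinite support and finite moments. For $\vec n=(n_1,n_2)$ and $N=n_1+n_2$, the Angelesco ensemble is the probability measure proportional to
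\[
\prod_{i<k}(x_i-x_k)^2\prod_{i<k}(y_i-y_k)^2\prod_{i,k}(y_k-x_i)\prod_{i=1}^{n_1}d\mu_1(x_i)\prod_{k=1}^{n_2}d\mu_2(y_k).
\]
It is determinantal with respect to $\mu_1+\mu_2$. For $y\in\Delta_j$ its kernel is $K_j(x,y)$, the unique polynomial of degree less than $N$ in $x$ with
\begin{equation}\label{repro}
\int K_j(x,y)q(x)\,d\mu_i(x)=\delta_{ij}q(y),\qquad \deg q<n_i,\quad i=1,2.
\end{equation}
The kernel used in \cite{DK12} is $K_j(x,y)w_j(y)$.

The type II polynomial $P=P_{\vec n}$ has degree $N$ and is orthogonal in $L^2(\mu_j)$ to all polynomials of degree less than $n_j$. It has $n_j$ simple zeros in $\Delta_j\setminus\{0\}$. We normalize by $P(0)=1$ and write $P=P_1P_2$, where $P_j$ carries the zeros in $\Delta_j$ and $P_j(0)=1$. Set
\[
\kappa_j=|P_j'(0)|=\sum_{P_j(x)=0}\frac1{|x|},\qquad \kappa=\kappa_1+\kappa_2,\qquad M_j(r)=\mu_j([-r,r]).
\]
Our basic assumption is regular variation: for some $\beta_1,\beta_2>-1$,
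\begin{equation}\tag{R}
\lim_{r\downarrow0}\frac{M_j(\lambda r)}{M_j(r)}=\lambda^{\beta_j+1}\qquad(\lambda>0,\ j=1,2).
\end{equation}
It implies $M_j(2r)\le CM_j(r)$ for all $r>0$. Limits are taken along a sequence of multi-indices. The measures may change along the sequence, and then (R) and the doubling bound are to hold uniformly.

We say that the ensemble has \emph{scaling limit} $(\KK_1,\KK_2)$ at a scale $\ell\to0$ if
\begin{equation}\label{limit}
m_jK_j(\ell x,\ell y)\to\KK_j(x,y),\qquad m_j=(\beta_j+1)M_j(\ell),\quad j=1,2,
\end{equation}
locally uniformly on $\mathbb C^2$. The rescaled particles then converge to the determinantal process with this kernel and reference measure $|x|^{\beta_j}dx$ on $\Delta_j$.

The main result involves kernels $\KK_j(x,y;\tau)$ and numbers $k_j(\tau)>0$ that depend only on $\beta_1,\beta_2$ and $\tau\in\mathbb R$. They are described in Propositions \ref{prop:F} and \ref{prop:K}. We write $B_\beta(z)={}_0F_1(;\beta+1;-z)$.

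\begin{theorem}\label{thm:main}
The map $\tau\mapsto k_1(\tau)/k_2(\tau)$ is an increasing bijection of $\mathbb R$ onto $(0,\infty)$. Assume {\rm(R)}, $n_1,n_2\ge1$ and $\kappa\to\infty$. (For uniformly bounded supports, $N\to\infty$ implies $\kappa\to\infty$.)
\begin{enumerate}
\item[(a)] If $\kappa_1/\kappa_2\to k_1(\tau)/k_2(\tau)$, then \eqref{limit} holds with $\KK_j=\KK_j(\cdot,\cdot;\tau)$ and $\ell=k_2(\tau)/\kappa_2$.
\item[(b)] If $\kappa_1/\kappa_2\to0$, then \eqref{limit} holds with $\ell=((\beta_2+1)\kappa_2)^{-1}$, $\KK_1=0$ and the Bessel kernel
\[
\KK_2(x,y)=\frac{xB_{\beta_2+1}(x)B_{\beta_2}(y)-yB_{\beta_2+1}(y)B_{\beta_2}(x)}{\Gamma(\beta_2+1)\Gamma(\beta_2+2)(x-y)}.
\]
The case $\kappa_1/\kappa_2\to\infty$ is the mirror image.
\item[(c)] For fixed compactly supported measures every $\tau$ occurs. That is, there are multi-indices $\vec n(N)$ of size $N$, for all large $N$, to which {\rm(a)} applies, and their scales satisfy $\ell_{N+1}/\ell_N\to1$.
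\end{enumerate}
\end{theorem}

Every sequence has a subsequence covered by (a) or (b). The measures may be singular or purely atomic, and their supports need not be intervals. Condition (R) is also necessary; see Remark \ref{rem:nec}.

An explicit scale requires global information. Suppose that $\mu_j$ lives on $J_j=\epsilon_j[0,b_j]$, with $b_1,b_2$ in a compact subset of $(0,\infty)$, and let $w_j$ be the density of its absolutely continuous part. We assume, uniformly along the sequence,
\begin{equation}\tag{S}
\sup_{0<r\le b_j}\frac1{\sqrt r}\int_0^r\log^+\!\frac{M_j(x)}{x\,w_j(\epsilon_jx)}\,\frac{dx}{\sqrt{x(b_j-x)}}<\infty .
\end{equation}
For example, (R) and (S) hold for any Szeg\H{o} measure on $J_j$ that near $0$ is a weight asymptotic to $c_j|x|^{\beta_j}$. Let $\xi_1>\xi_0>\xi_2$ be the roots of $4\xi^3-3\xi=(b_2-b_1)/(b_1+b_2)$, and put
\begin{equation}\label{params}
\begin{gathered}
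\Lambda=N(1-4\xi_0^2),\qquad S=n_1(\xi_1-\xi_0)+n_2(\xi_2-\xi_0),\\
\tau_{\vec n}=\frac{2S}{\sqrt\Lambda},\qquad \ell=\frac{4b_1b_2}{b_1+b_2}\,\Lambda^{-3/2}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:szego}
Assume {\rm(R)}, {\rm(S)} and $N\to\infty$. If $\tau_{\vec n}\to\tau\in\mathbb R$, then \eqref{limit} holds with $\KK_j=\KK_j(\cdot,\cdot;\tau)$ and the scale in \eqref{params}. If $\tau_{\vec n}\to-\infty$ or $+\infty$, then $\kappa_1/\kappa_2\to0$ or $\infty$, respectively.
\end{theorem}

In the regime \eqref{DKregime} we have $\xi_0\sim-(1+a)/6$ and $S=-3n\xi_0$. Thus $\tau_{\vec n}\to\tau$, and the two scales agree asymptotically. Comparing limits with \cite[Theorem 1.1]{DK12} gives
\begin{equation}\label{ident}
\KK^{\rm Ang}(x,y;\tau)=|y|^\beta\,\KK_j(x,y;\tau)\qquad(\beta_1=\beta_2=\beta,\ y\in\Delta_j).
\end{equation}
In that setting we also find the rate of convergence.

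\begin{theorem}\label{thm:rate}
For the weights \eqref{DKweights} in the regime \eqref{DKregime}, the error in \eqref{limit} is $O(n^{-1/2})$, locally uniformly on $\mathbb C^2$. This cannot be improved to $o(n^{-1/2})$ when $\tau=0$ and $w_1,w_2$ are the restrictions of $(1+x)^\alpha|x|^\beta(1-x)^\gamma$ with $\alpha\ne\gamma$.
\end{theorem}

We now describe the limits. With principal branches, let
\[
\theta_1(z)=\tfrac32z^{2/3}+\tau z^{1/3},\qquad\theta_2(z)=\tfrac32(-z)^{2/3}-\tau(-z)^{1/3}.
\]
By a \emph{pair} we mean two products $F_j(z)=\prod_k(1-z/x_{j,k})$ with distinct $x_{j,k}\in\Delta_j\setminus\{0\}$ and $\sum_k|x_{j,k}|^{-1}<\infty$. We always write $F=F_1F_2$.

\begin{proposition}\label{prop:F}
For each $\tau\in\mathbb R$ there is exactly one pair such that, for $j=1,2$, the integral
\[
g_j(z)=\int_{\Delta_j}\frac{F_j(x)F(x)|x|^{\beta_j}}{\epsilon_j(x-z)}\,dx
\]
converges and vanishes at every zero of $F_j$, and $\log F_j=\theta_j+O(\log|z|)$ as $z\to\infty$ along $\Delta_{j'}$. The function $F$ solves a third order linear differential equation with polynomial coefficients. In Theorem \ref{thm:main}{\rm(a)} we have $k_j(\tau)=|F_j'(0)|$ and $P_j(\ell z)\to F_j(z)$.
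\end{proposition}

\begin{proposition}\label{prop:K}
Put $\psi_j=g_j/F_j$, and let a superscript $[i]$ mean that $\beta_i$ is raised by one. Then
\begin{equation}\label{Phi}
\KK_j(x,y;\tau)=\frac{\big(\Phi(y)^{-1}\Phi(x)\big)_{j0}}{x-y},\qquad
\Phi=\begin{pmatrix}F&-\psi_1&\psi_2\\ zF^{[1]}&\psi_1^{[1]}&z\psi_2^{[1]}\\ zF^{[2]}&-z\psi_1^{[2]}&\psi_2^{[2]}\end{pmatrix},
\end{equation}
with rows and columns numbered $0,1,2$. The determinant of $\Phi$ is a positive constant, $\KK_j$ extends to an entire function, and $\KK_j(0,0;\tau)>0$.
\end{proposition}

\begin{remark}\label{rem:nec}
Fix the measures. Suppose that \eqref{limit} holds with $\KK_j(\cdot,\cdot;\tau)$, arbitrary constants $m_j$, and scales $\ell_N\to0$ with $\ell_{N+1}/\ell_N\to1$. Suppose also that the rescaled mean particle measures converge to that of the limit process. Since $\KK_j(0,0;\tau)>0$, we get $M_j(\lambda\ell_N)/m_j\to\lambda^{\beta_j+1}/(\beta_j+1)$ for small $\lambda$. As $M_j$ is monotone, (R) follows. So (R) is necessary and sufficient for the conclusion of Theorem \ref{thm:main}(c), convergence of the mean measures included.
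\end{remark}

\begin{remark}
For $\beta_1\ne\beta_2$ we have no closed formula for $F$. We expect Painlev\'e transcendents to enter, as in the related problem of Wang and Xu \cite{WX}, but we do not prove this.
\end{remark}

Section \ref{sec:mop} collects facts on the polynomials and proves that their rescalings are compact. Section \ref{sec:lim} classifies the limit points. Section \ref{sec:szego} proves Theorem \ref{thm:szego} and with it the existence of the limits. Theorem \ref{thm:main} and the two propositions are proved in Section \ref{sec:main}. Only Section \ref{sec:rate}, on Theorem \ref{thm:rate}, uses the RH analysis of \cite{DK11,DK12}.

Several ingredients have a history. Treating $P_j$ as an ordinary orthogonal polynomial for the measure $P_{j'}\mu_j$ is the basis of \cite{Apt,ADY}. The Wronskian argument of Section \ref{sec:lim} adapts the classical method of Laguerre and Shohat to entire functions. The discretization of potentials in Section \ref{sec:szego} follows Totik \cite{Tot}.

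\section{Multiple orthogonal polynomials}\label{sec:mop}

\subsection{Zeros}

For $r>0$ let
\[
U_j(r)=\sum_{P_j(x)=0}\frac r{r+|x|}=\frac{zP_j'(z)}{P_j(z)}\bigg|_{z=-\epsilon_jr}.
\]
This function is increasing and at most $\kappa_jr$. It is the average of the counting function $t\mapsto\#\{x:P_j(x)=0,\ |x|\le t\}$ against the probability density $r/(r+t)^2$.

Let $P^{[j]}$ be the normalized type II polynomial of index $\vec n-e_j$ for the system in which $\mu_j$ is replaced by $|x|\mu_j$. The superscript $[j]$ will mark all objects of that system. The following interlacing is standard; compare \cite{HV}.

\begin{lemma}\label{lem:inter}
The zeros of $P_{\vec n}$ interlace with those of $P_{\vec n-e_j}$ and with those of $P^{[j]}$. Hence the corresponding functions $U_i$ differ by at most $1$. If $n_1$ increases while $N$ is fixed, the $k$-th zero from the origin moves inwards on $\Delta_1$ and outwards on $\Delta_2$. In particular $\kappa_1$ increases and $\kappa_2$ decreases.
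\end{lemma}

\begin{proof}
A nontrivial real combination of the two polynomials has degree at most $N$. By orthogonality it has at least $N-1$ sign changes, so it has no multiple real zero. Thus the Wronskian has no real zero, and the zeros interlace. Counting zeros on each side of $0$, we see that raising $n_j$ by one moves the zeros on $\Delta_j$ inwards and those on $\Delta_{j'}$ outwards.
\end{proof}

The next lemma says that a change of weight is halved when it is passed on to the zeros.

\begin{lemma}\label{lem:half}
Let $\sigma$ be a finite measure on $[0,b]$ with infinite support. Let $W>0$ be continuous on $[0,b]$ with $|xW'(x)|\le2mW(x)$ on $(0,b]$, where $m\in\mathbb N$. Then the zero counting functions of the $n$-th orthogonal polynomials for $\sigma$ and $W\sigma$ differ by at most $m$.
\end{lemma}

\begin{proof}
Let $\eta_k[\sigma]$ be the $k$-th zero. Since $x^{2m}W$ is nondecreasing, Markov's monotonicity theorem \cite[\S6.12]{Sz} gives $\eta_k[\sigma]\le\eta_k[x^{2m}W\sigma]$.

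The $\eta_k[\sigma]$ are the min--max values of $\int xq^2d\sigma/\int q^2d\sigma$ over polynomials of degree less than $n$. In the span of the first $k+m$ eigenvectors for $W\sigma$, the multiples of $x^m$ form a subspace of dimension at least $k$. Hence $\eta_k[x^{2m}W\sigma]\le\eta_{k+m}[W\sigma]$ for $k+m\le n$. Now interchange $\sigma$ and $W\sigma$.
\end{proof}

\subsection{The correlation kernel}

For a polynomial $p$ and $L>0$, write
\[
\mathcal C_jp(z)=\int\frac{p(x)\,d\mu_j(x)}{x-z},\qquad
\mathcal C_j^Lp(z)=\mathcal C_jp(z)-p(z)\int_{|x|\le L}\frac{d\mu_j(x)}{x-z}.
\]
The second function is analytic in $|z|<L$. Put $R_j=\epsilon_j\mathcal C_jP$ and $R_j^L=\epsilon_j\mathcal C_j^LP$. Orthogonality gives $P_jR_j=\epsilon_j\mathcal C_j(P_jP)$, and $P_jP\ge0$ on $\Delta_j$. So $R_j>0$ on $\Delta_{j'}\setminus\{0\}$, and
\begin{equation}\label{RL}
P_jR_j^L(z)=\int_{|x|>L}\frac{(P_jP)(x)}{\epsilon_j(x-z)}\,d\mu_j+\int_{|x|\le L}\frac{(P_jP)(x)-(P_jP)(z)}{\epsilon_j(x-z)}\,d\mu_j .
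\end{equation}

Let $n_1,n_2\ge1$, and put $p_0=P$ and $p_j=zP^{[j]}$. Let $Y$ be the matrix with rows $(p_i,\mathcal C_1p_i,\mathcal C_2p_i)$, and define $Y^L$ in the same way with $\mathcal C_j^L$. Then $Y$ is the matrix $\Phi$ of \eqref{Phi} with $P,R_j$ in place of $F,\psi_j$. To get $Y^L$, replace each $R$ by $R^L$ and add $M_j(L)P^{[j]}$ to the entry $(j,j)$ for $j=1,2$.

The following is the Christoffel--Darboux formula of \cite{DaK} in a basis adapted to the origin.

\begin{lemma}\label{lem:CD}
Let $D_j=\int P_j^{[j]}P^{[j]}\,d\mu_j>0$. Then $\det Y=\det Y^L=D_1D_2$, and
\[
K_j(x,y)=\frac{\big(Y^L(y)^{-1}Y^L(x)\big)_{j0}}{x-y},\qquad K_j(x,0)=\frac{P^{[j]}(x)}{D_j}.
\]
The first formula also holds with $Y$ in place of $Y^L$.
\end{lemma}

\begin{proof}
The matrices $Y$ and $Y^L$ differ by adding multiples of column $0$ to the other columns. This changes neither the determinant nor the entries $(j,0)$ in the statement. Letting $L\to\infty$ shows that $\det Y$ is a polynomial. Each $p_i$ has degree at most $N$ and is $\mu_j$-orthogonal to degrees up to $n_j-2$. So $\det Y$ is bounded along the imaginary axis, and is therefore constant. Orthogonality also shows that $Y^L(0)$ has rows $(1,*,*)$, $(0,D_1,0)$ and $(0,0,D_2)$.

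For non-real $y$, the polynomial $p(x)=(Y(y)^{-1}Y(x))_{j0}$ is a combination of the $p_i$ with $p(y)=0$ and $\mathcal C_ip(y)=\delta_{ij}$. If $\deg q<n_i$, then
\[
\int \frac{p(x)}{x-y}\,q(x)\,d\mu_i(x)=q(y)\,\mathcal C_ip(y),
\]
which is \eqref{repro}. The last formula follows from the form of $Y^L(0)$.
\end{proof}

\subsection{Compactness}

Call a sequence $(\mu_1,\mu_2)$ \emph{flat} if $\mu_j\to|x|^{\beta_j}dx$ vaguely on $\Delta_j$ and $M_j(r)\le C(1+r)^C$. Under (R), the measures $\mu_j(\ell\,\cdot)/m_j$ are flat for every scale $\ell\to0$. Multiplying $\mu_j$ by $|x|$ preserves flatness and raises $\beta_j$ by one, so what follows applies to $P^{[j]}$ as well.

Given a pair, let $d\sigma_j=F_jF|x|^{\beta_j}dx\ge0$ on $\Delta_j$. We say that the pair satisfies $(O_j)$ if $F_j\not\equiv1$, if $\int d\sigma_j/(1+|x|)<\infty$, and if for some $d_j\ge0$ the function
\begin{equation}\label{g}
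g_j(z)=d_j+\int\frac{d\sigma_j(x)}{\epsilon_j(x-z)}
\end{equation}
vanishes at every zero of $F_j$. Then $F_j$ has infinitely many zeros, since otherwise the density of $\sigma_j$ would grow at least like $|x|^{2+\beta_j}$.

Put $\psi_j=g_j/F_j$ and
\begin{equation}\label{psiL}
\psi_j^L(z)=\psi_j(z)-F(z)\int_{\Delta_j\cap[-L,L]}\frac{|x|^{\beta_j}dx}{\epsilon_j(x-z)}.
\end{equation}
The product $F_j\psi_j^L$ is $d_j$ plus the analogue of the right-hand side of \eqref{RL}. At a zero of $F_j$ this expression equals $g_j$. So $\psi_j^L$ is analytic in $|z|<L$.

\begin{proposition}\label{prop:comp}
Let the measures be flat, and let $\kappa$ have a finite positive limit. Along a subsequence, $(P_1,P_2)$ converges locally uniformly to a pair. If $F_j\not\equiv1$, then $(O_j)$ holds and $R_j^L\to\psi_j^L$ locally uniformly in $|z|<L$.
\end{proposition}

\begin{proof}
After a dilation we may assume $\kappa=1$, so all zeros have modulus at least $1$. Along a subsequence,
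\[
P_j\to F_j=e^{-\epsilon_jc_jz}\prod_k(1-z/x_{j,k}),\qquad c_j\ge0,\qquad \lim\kappa_j=c_j+\sum_k|x_{j,k}|^{-1}.
\]

Let $\eta<\eta'$ be consecutive zeros of $P_2$, and put $H=P_1P_2^2(1-x/\eta)^{-2}(1-x/\eta')^{-2}$. Orthogonality gives $\int(1-x/\eta)(1-x/\eta')H\,d\mu_2=0$. The integrand is at least $1/4$ on $[0,1/2]$. It is negative only on $(\eta,\eta')$, where it is at least $-xH$. Therefore
\begin{equation}\label{two}
\int_\eta^{\eta'}xH\,d\mu_2\ge\tfrac14M_2(1/2)\ge c>0.
\end{equation}
So $\eta$ and $\eta'$ cannot have a common finite limit. The zeros of $F_2$, and likewise of $F_1$, are thus simple.

Suppose $2c_2>c_1$, and put $\varepsilon=(2c_2-c_1)/10$. Choose $L_0$ so that the zeros of $F$ with modulus at least $L_0$ have $\sum|x|^{-1}<\varepsilon$. Fix $L>\max(L_0,1/\varepsilon)$. For late terms of the sequence $P_2$ has at least two zeros beyond $L$; let $\eta,\eta'$ be the first two.

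We bound $H$ on $[0,\eta']$. Each $P_j$ has at most $L_0$ zeros of modulus at most $L_0$, and each such factor is at most $1+x$ in modulus. The other factors of $P_1$ contribute at most $e^{(c_1+\varepsilon)x}$. The zeros of $P_2$ in $(L_0,L]$ contribute at most $e^{2\varepsilon x}$. Those beyond $\eta'$ have reciprocal sum at least $c_2-3\varepsilon$ and contribute at most $e^{-2(c_2-3\varepsilon)x}$. Hence
\[
H(x)\le(1+x)^{3L_0}e^{-\varepsilon x},\qquad 0\le x\le\eta'.
\]
For large $L$ this contradicts \eqref{two}, because $\eta>L$ and $M_2$ grows at most polynomially. Thus $2c_2\le c_1$. By symmetry $2c_1\le c_2$, so $c_1=c_2=0$.

Finally let $F_2\not\equiv1$, so that the first zero $\eta$ of $P_2$ stays bounded. In the relation $\int P_2P\,(x-\eta)^{-1}d\mu_2=0$, the integral over $[0,\eta]$ is bounded. Hence the measures $P_2P\,d\mu_2/(1+x)$ have bounded mass. Along a subsequence they converge on $[0,\infty]$ to $d\sigma_2/(1+x)$ plus a mass $d_2$ at infinity. So \eqref{RL} converges locally uniformly. By the maximum principle $R_2^L$ converges too, and its limit is $\psi_2^L$. In particular $F_2\psi_2^L$ vanishes at the zeros of $F_2$, which is $(O_2)$. The case $j=1$ is symmetric.
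\end{proof}

\begin{corollary}\label{cor:scale}
Assume {\rm(R)}, and let $\ell\to0$. If $U_1(\ell)+U_2(\ell)$ is bounded, then $\kappa\ell$ is bounded.
\end{corollary}

\begin{proof}
Otherwise $\kappa\ell\to\infty$ along a subsequence, and we apply Proposition \ref{prop:comp} at the scale $1/\kappa$. For fixed $r$ we eventually have $U_j(r/\kappa)\le U_j(\ell)\le C$. So both limits have finitely many zeros and must equal $1$. This contradicts $|F_1'(0)|+|F_2'(0)|=1$.
\end{proof}

\section{Classification of the limit functions}\label{sec:lim}

We use the notation
\[
\vartheta=z\frac d{dz},\qquad u_j=\vartheta\log F_j,\qquad \phi_0=F,\qquad\phi_j=(-\epsilon_jz)^{-\beta_j}\psi_j .
\]
Both $g_j$ and $-\epsilon_ju_j/z$ are Stieltjes functions, that is, of the form \eqref{g} with a positive measure. With $s=\dist(z,\Delta_j)/|z|$ and $|z|\ge1$, this gives
\begin{equation}\label{stj}
cs/|z|\le|g_j|\le C/s,\qquad|\vartheta\log g_j|\le C/s,\qquad|u_j|\le C|z|/s .
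\end{equation}
In closed sectors that avoid $\Delta_j$ we also have $u_j=o(z)$ and $|u_j(z)|\asymp u_j(-\epsilon_j|z|)$.

\subsection{Differential equation and asymptotics}

\begin{lemma}\label{lem:ode}
If $(O_1)$ and $(O_2)$ hold, then $\phi_0,\phi_1,\phi_2$ form a basis of solutions of a third order linear equation with polynomial coefficients.
\end{lemma}

\begin{proof}
Consider the $3\times3$ minors of the matrix with rows
\[
\big(\vartheta^mF,\ (\vartheta-\beta_1)^m\psi_1,\ (\vartheta-\beta_2)^m\psi_2\big),\qquad m=0,1,2,3.
\]
By \eqref{psiL}, the jump of column $j$ across $\Delta_j$ is $2\pi i\epsilon_j|x|^{\beta_j}$ times column $0$. So the minors are analytic in $\mathbb C\setminus\{0\}$, and they have at most a pole at $0$.

Each minor is $F\psi_1\psi_2=g_1g_2$ times a polynomial in the functions $\vartheta^k\log\phi_i$, $k\ge1$. By \eqref{stj} and Cauchy's estimates it is $O(|z|^C|\im z|^{-C})$ at infinity. Subharmonicity of the logarithm of its modulus then gives polynomial growth. So the minors are Laurent polynomials.

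It remains to check linear independence. On the positive imaginary axis, $|F_1|$ and $|F_2|$ grow faster than any power. Hence $\phi_0\to\infty$ while $\phi_1,\phi_2\to0$. Also $\arg(\phi_1/\phi_2)=\arg F_2-\arg F_1+O(1)$ is unbounded there, so $\phi_1/\phi_2$ is not constant.
\end{proof}

We use the Hukuhara--Turrittin theorem \cite[\S19]{Was} in the following form. The equation has three exponential parts $q$. They are polynomials in some root of $z$ without constant term, and they are permuted by $z\mapsto e^{2\pi i}z$. Every direction lies in an open sector where the companion system has a fundamental matrix $H(z)\diag(e^{q})$, with $H^{\pm1}$ of polynomial growth. If the permutation is a $3$-cycle, each such sector carries a basis of solutions $z^\rho e^{q}(1+o(1))$, with one common $\rho\in\mathbb C$.

\begin{proposition}\label{prop:asy}
Assume $(O_1)$ and $(O_2)$. Then $d_1=d_2=0$. After a dilation $z\mapsto\lambda z$ with $\lambda>0$, there are $\tau\in\mathbb R$ and $c_1,c_2>0$ such that
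\begin{equation}\label{asy}
\psi_j=c_j(-\epsilon_jz)^{\rho+\beta_j}e^{-\theta_j}(1+o(1)),\qquad F=O\big(|z^\rho e^{\theta_1+\theta_2}|\big),
\end{equation}
where $\rho=-(1+\beta_1+\beta_2)/3$. These estimates hold uniformly as $z\to\infty$, up to the cuts. On $\Delta_{j'}$ we have $u_j=\vartheta\theta_j+O(1)$.
\end{proposition}

\begin{proof}
\emph{The exponential parts.} Take a narrow sector in the upper half-plane in which the real parts of distinct exponential parts are ordered. There $\phi_i'/\phi_i$ and $\phi_i''/\phi_i$ are polynomially bounded, by \eqref{stj}. Hence
\[
\log|\phi_i|=\re q_i+O(\log|z|)
\]
for some exponential part $q_i$. Since $\phi_0\phi_1\phi_2$ lies between two powers of $|z|$, we get $q_0=-q_1-q_2$. Differentiating in a smaller sector gives $u_j=-\vartheta q_j+O(\log|z|)$ for $j=1,2$.

If $q_j=0$, then $F_j$ has order zero and grows polynomially on a ray. By the Phragm\'en--Lindel\"of theorem it is a polynomial, which is excluded. So $q_j$ has a degree $s_j>0$, and $s_j<1$ because $u_j=o(z)$. The functions $t^{-s_j}u_j(tz)$, $t\to\infty$, form a normal family in $\mathbb C\setminus\Delta_j$. By Vitali's theorem,
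\begin{equation}\label{upower}
u_j\sim C_j(-\epsilon_jz)^{s_j},\qquad C_j>0,
\end{equation}
in every closed sector that avoids $\Delta_j$.

Therefore $q_1/q_2$ tends to $0$, to $\infty$, or to a non-real number. It follows that $q_0,q_1,q_2$ are distinct and nonzero, so they are all the exponential parts. Their degrees lie in $(0,1)$, so none is fixed by $z\mapsto e^{2\pi i}z$. Thus they are polynomials in $z^{1/3}$ that are permuted cyclically. Consequently $s_1=s_2\in\{1/3,2/3\}$, and $\lim q_1/q_2=(C_1/C_2)e^{i\pi s_1}$ is a cube root of unity. This forces $s_1=2/3$ and $C_1=C_2$.

Dilate so that $C_1=1$. Then $q_1=-\theta_1$ for some $\tau\in\mathbb C$. Its conjugate with the leading term required by \eqref{upower} is $q_2=-\theta_2$.

\emph{The asymptotics.} Fix a direction in $[0,\pi]$, and expand $\phi_j$, $j=1,2$, in a basis $\chi_i=z^\rho e^{q_i}(1+o(1))$ valid near it. By \eqref{upower},
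\[
\log|\phi_j|=\re q_j+o(|z|^{2/3})
\]
on every ray in the upper half-plane. If $\chi_i$, $i\ne j$, is not exponentially smaller than $\chi_j$ in the given direction, then it is exponentially larger on nearby rays in the upper half-plane. This is read off from the leading terms of the $q_i$. Its coefficient must then vanish. So $\phi_j\sim c\,z^\rho e^{q_j}$ with $c\ne0$, uniformly in the closed upper half-plane.

Since $\psi_j>0$ on $\Delta_{j'}$, the numbers $\tau$ and $\rho$ are real and $c_j>0$. The lower half-plane follows by conjugation.

For $z=re^{i\varphi}$ with $0\le\varphi\le\pi$,
\[
\re(q_0-q_2)=\sqrt3\,r^{1/3}\sin(\varphi/3)\,\big(3r^{1/3}\cos(\varphi/3)-\tau\big),
\]
which is nonnegative for large $r$. The same holds for $\re(q_0-q_1)$ by symmetry. This gives the bound on $F$. On the imaginary axis $F$ is dominant, so the bound is two-sided there.

\emph{The value of $\rho$.} Let $\alpha(x)=\pi^{-1}\arg g_{2,+}(x)$ for $x>0$; it lies in $(0,1)$ almost everywhere. Since $F_2$ is real, \eqref{asy} gives
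\begin{equation}\label{equi}
\pi\alpha(x)\equiv\tfrac{3\sqrt3}4x^{2/3}-\tfrac{\sqrt3}2\tau x^{1/3}+\text{const}+o(1)\pmod\pi .
\end{equation}
So $\alpha(t\,\cdot)\to1/2$ weakly as $t\to\infty$. The exponential representation of Stieltjes functions gives
\[
\vartheta\log g_2(z)=\int_0^\infty\frac{z\,\alpha(x)}{(x-z)^2}\,dx\to-\frac12
\]
on rays off $\Delta_2$. The same holds for $g_1$. Thus $|g_j|=|z|^{-1/2+o(1)}$, and in particular $d_j=0$. On the imaginary axis, $F\psi_1\psi_2=g_1g_2$ now yields $3\rho+\beta_1+\beta_2=-1$. The last claim follows from $F_j=g_j/\psi_j$ and \eqref{stj}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:uni}
For each $\tau$, at most one pair satisfies $(O_1)$, $(O_2)$ and \eqref{asy}.
\end{proposition}

\begin{proof}
Take two such pairs, and put $Q=(F-\widetilde F)/z$ and $\hat\psi_j=\psi_j-\widetilde\psi_j$. Suppose $Q\not\equiv0$. By \eqref{psiL}, $\hat\psi_j$ is bounded near $0$, and
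\[
\im\hat\psi_{j,+}=\pi|x|^{\beta_j+1}Q\quad\text{on }\Delta_j .
\]
Let $\mathcal J(t)$ be the mean of $\log|Q\hat\psi_1\hat\psi_2|$ over $|z|=t$. By \eqref{asy},
\begin{equation}\label{Jup}
\mathcal J(t)\le-2\log t+C.
\end{equation}
Outside a discrete set of radii, $t\mathcal J'(t)$ is the sum of the winding numbers of the three factors. For $\hat\psi_j$ this means the increase of the argument around the circle, from one side of the cut to the other, divided by $2\pi$.

Let $N_j$ be the number of sign changes of $Q$ in $\epsilon_j(0,t)$. The winding number of $Q$ is at least $N_1+N_2$. Choose a real polynomial $T$ of degree $N_2$, with zeros at the sign changes, such that $TQ\ge0$ on $(0,t)$. For $\delta>0$, the function $T\hat\psi_2+\delta(-z)^{-1/2}$ has positive imaginary part on the upper side of $(0,t]$. It is asymptotic to $\delta(-z)^{-1/2}$ at $0$. By the argument principle in the slit disk, its winding number is at least $-1/\pi$ times its argument at $t+i0$, taken in $(0,\pi)$.

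Letting $\delta\to0$, we find that the winding number of $\hat\psi_2$ is at least $-N_2-\hat\alpha(t)$. Here $\hat\alpha(t)\in(0,1)$ and $\pi\hat\alpha(t)\equiv\arg\hat\psi_{2,+}(t)$ modulo $\pi$. In the same way the winding number of $\hat\psi_1$ is at least $-N_1-1$. Hence
\begin{equation}\label{Jlow}
\mathcal J(t)\ge-2\log t+\int_1^t(1-\hat\alpha(x))\frac{dx}x-C.
\end{equation}

If $c_2=\widetilde c_2$, the leading terms cancel in $\hat\psi_2$. Then $\mathcal J(t)+2\log t\to-\infty$, contradicting \eqref{Jlow}. If $c_2\ne\widetilde c_2$, then $\hat\alpha$ satisfies \eqref{equi}. The integral in \eqref{Jlow} then diverges, contradicting \eqref{Jup}. So $F=\widetilde F$.
\end{proof}

\subsection{The one-sided case}

\begin{lemma}\label{lem:bessel}
If $F_1\equiv1$ and $(O_2)$ holds, then $d_2=0$ and $F(z)=B_{\beta_2}(cz)$ for some $c>0$.
\end{lemma}

\begin{proof}
As in Lemma \ref{lem:ode}, the $2\times2$ minors formed from $F$ and $\psi_2$ are Laurent polynomials. One of them is
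\[
F(\vartheta-\beta_2)\psi_2-\psi_2\vartheta F=g_2\,(\vartheta\log g_2-\beta_2-2u_2).
\]
It is $o(1/z)$ at $0$ by \eqref{psiL}, and $o(z)$ along the negative axis. So it is constant. Since $u_2\to\infty$ on that axis, the constant is nonzero and $g_2\to0$. Thus $d_2=0$.

It follows that $\vartheta^2F+\beta_2\vartheta F+VF=0$ with a Laurent polynomial $V$. Now $V=-(u_2^2+\vartheta u_2+\beta_2u_2)$ vanishes at $0$ and is $o(z^2)$. Hence $V=cz$ and $F(z)=B_{\beta_2}(cz)$. The zeros are positive, so $c>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:szego}}\label{sec:szego}

\subsection{A criterion for convergence}

\begin{proposition}\label{prop:crit}
Assume {\rm(R)}, and let $\ell\to0$. Suppose that, with $C$ independent of $r$,
\begin{equation}\label{crit}
\limsup\big|U_j(\ell r)-r^{2/3}+\tfrac13\epsilon_j\tau r^{1/3}\big|\le C\qquad(r>0,\ j=1,2).
\end{equation}
Then the pair of Proposition \ref{prop:F} exists for this $\tau$, and $P_j(\ell z)\to F_j(z)$. Moreover \eqref{limit} holds with the kernel \eqref{Phi}, and the assertions of Proposition \ref{prop:K} hold.
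\end{proposition}

\begin{proof}
Since $U_j(\ell r)\le\kappa_j\ell r$, the product $\kappa\ell$ is bounded below. It is bounded above by Corollary \ref{cor:scale}. Rescale so that $\ell=1$ and the measures are flat.

By Proposition \ref{prop:comp} and \eqref{crit}, every limit point is a pair with $u_j=\vartheta\theta_j+O(1)$ on $\Delta_{j'}$, and it satisfies $(O_1)$ and $(O_2)$. So Proposition \ref{prop:asy} applies with no dilation and with the given $\tau$. By Proposition \ref{prop:uni} the limit point is unique. Thus $P_j\to F_j$ and $R_j^L\to\psi_j^L$.

By Lemma \ref{lem:inter}, the polynomials $P^{[i]}$ also satisfy \eqref{crit}. So they converge to $F^{[i]}$ with the same $\tau$. Hence $Y^L$ converges locally uniformly in $|z|<L$, and its limit differs from $\Phi$ by adding multiples of column $0$ to the other columns. The numbers $D_j$ converge, and their limits are positive by Fatou's lemma. Lemma \ref{lem:CD} now gives all remaining claims. On the diagonal $x=y$ we use the maximum principle.
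\end{proof}

For the rest of this section assume (R), (S) and $\tau_{\vec n}\to\tau\in\mathbb R$. Then $S=O(\sqrt N)$, $\Lambda\asymp n_j\asymp N$ and $\ell\asymp N^{-3/2}$. Put $b_*=\max(b_1,b_2)$.

\subsection{Reference functions}

Let $\zeta(z)=(b_2-b_1+2b_1b_2/z)/(b_1+b_2)$, so that $J_j$ corresponds to $\epsilon_j\zeta\ge1$. The equation $4v^3-3v=\zeta(z)$ has the solutions
\[
v_j=-\epsilon_j\cos\big(\tfrac13\arccos(-\epsilon_j\zeta)\big)\quad(j=1,2),\qquad v_0=-v_1-v_2 .
\]
For $j=1,2$, the function $v_j$ is analytic off $J_j$ and $v_j(\infty)=\xi_j$. Define
\[
e(v)=\frac{(v-\xi_0)^N}{(v-\xi_1)^{n_1}(v-\xi_2)^{n_2}},\qquad E_j=e(v_j).
\]
Then $E_j$ is analytic and zero-free in $\mathbb C\setminus J_j$. It has a pole of order $n_j$ at infinity, and $E_j(0)=1$.

The product $\prod_i(v_i-\xi_k)$ does not depend on $k$, so $e(v_0)e(v_1)e(v_2)=1$. On $J_j$ we have $v_0=\overline{v_j}$, and therefore
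\begin{equation}\label{EE}
|E_j|^2E_{j'}=1\quad\text{on }J_j .
\end{equation}

To differentiate $E_j$ we use $(\xi_1-\xi_0)(\xi_0-\xi_2)=\frac34(1-4\xi_0^2)$ and $4\prod_k(v_j-\xi_k)=\zeta(z)-\zeta(\infty)$. The result is
\begin{equation}\label{dE}
\frac{zE_j'}{E_j}=\frac{\Lambda+\frac43S(v_j-\xi_0)}{4v_j^2-1}.
\end{equation}
Let $U_j^0(r)$ be the value of \eqref{dE} at $z=-\epsilon_jr$. At $z=-\epsilon_j\ell r$ we have $v_j\sim-\epsilon_j\sqrt\Lambda/(2r^{1/3})$. Hence, uniformly for bounded $r$,
\begin{equation}\label{U0}
U_j^0(\ell r)\to r^{2/3}-\tfrac13\epsilon_j\tau r^{1/3}.
\end{equation}

Taking boundary values in \eqref{dE} gives $\log|E_j(z)|=\int\log|1-z/x|\,d\nu_j(x)$, where $\nu_j$ is a signed measure of mass $n_j$ on $J_j$. Its density is
\[
\nu_j'(x)=\frac{\sqrt3}{2\pi|x|}\,\frac{(\Lambda-\frac43S\xi_0)\cosh t-\frac23\epsilon_jS\cosh2t}{\sinh3t},\qquad\cosh3t=|\zeta(x)| .
\]
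So for a large constant $C_0$,
\begin{equation}\label{dens}
\nu_j'(x)\asymp N|x|^{-1/3}(b_j-|x|)^{-1/2}\qquad(|x|\ge C_0\ell).
\end{equation}
On $|x|\le C_0\ell$ the density is $O(\ell^{-1/3}|x|^{-2/3})$, and the mass there is positive and comparable to $1$.

Replace this last part of $\nu_j$ by the multiple of $|x|^{-1/3}dx$ with the same mass. We obtain a positive measure $\widetilde\nu_j$ that satisfies \eqref{dens} on all of $J_j$. Rescaling by $\ell$ shows that the logarithmic potential of $\nu_j-\widetilde\nu_j$ is bounded on $\mathbb C$, uniformly in $N$.

\subsection{One interval}

\begin{lemma}\label{lem:disc}
Let $\nu$ be a measure on $[0,b]$ with integer mass $d$ and density $\asymp Nx^{-1/3}(b-x)^{-1/2}$. There is a monic polynomial $T$ of degree $d$ such that
\[
\log|T(z)|-\int\log|z-t|\,d\nu(t)
\]
is at most $C$ on $[0,b]$, and is $O(1)$ for $\re z\le-N^{-3/2}$.
\end{lemma}

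\begin{proof}
Split $[0,b]$ into consecutive intervals $I_1,\dots,I_d$ of mass one. Put a zero of $T$ at the center of mass $y_k$ of each $I_k$. The assumption on the density gives
\[
|I_k|\asymp N^{-5/2}k^{1/2}(d+1-k).
\]
By Taylor's formula,
\[
\Big|\log|z-y_k|-\int_{I_k}\log|z-t|\,d\nu(t)\Big|\le\frac{|I_k|^2}{\dist(z,I_k)^2}.
\]
If $\re z\le-N^{-3/2}$, then $\dist(z,I_k)\ge ck|I_k|$, and the sum over $k$ is bounded.

Now let $z\in I_i$. All intervals with index between $k$ and $(k+i)/2$ have length at least $c|I_k|$. So $\dist(z,I_k)\ge c|k-i||I_k|$ for $|k-i|\ge2$, and these terms have a bounded sum. For $|k-i|\le1$ we have $|z-y_k|\le C|I_k|$. After $I_k$ is rescaled to unit length, the density of $\nu$ is bounded in $L^{3/2}$. So these terms are bounded above.
\end{proof}

\begin{proposition}\label{prop:one}
Let $\pi_j$ be the orthogonal polynomial of degree $n_j$ for the measure $E_{j'}\mu_j$. Then
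\[
\Big|\frac{z\pi_j'(z)}{\pi_j(z)}-U_j^0(r)\Big|\le C\qquad(z=-\epsilon_jr,\ 0<r\le b_*).
\]
\end{proposition}

\begin{proof}
Take $j=2$ and drop the index. By \eqref{EE} the measure is $|E|^{-2}\mu$. Let
\[
\mathcal K(z)=\sup_{\deg q<n}\frac{|q(z)|^2}{\int|q/E|^2d\mu}.
\]
We claim that for a large constant $C_1$,
\begin{equation}\label{chr}
\mathcal K(z)\asymp\frac{|E(z)|^2}{M(r)},\qquad|z+r|\le r/2,\quad C_1\ell\le r\le b_* .
\end{equation}

For the upper bound, let $\omega$ be the harmonic measure of $\overline{\mathbb C}\setminus[0,b]$ at $z$. Its density satisfies
\[
\omega'(x)\asymp\frac{\sqrt r}{(x+r)\sqrt{x(b-x)}}.
\]
The function $q/E$ is bounded and analytic in this domain. Subharmonicity and Jensen's inequality give
\[
\log\Big|\frac qE(z)\Big|^2\le\log\int\Big|\frac qE\Big|^2d\mu+\int\log\Big(\frac{x\omega'(x)}{M(r)}\cdot\frac{M(r)}{M(x)}\cdot\frac{M(x)}{xw(x)}\Big)d\omega(x).
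\]
Here $x\omega'(x)\le C(b-x)^{-1/2}$, and $M(r)/M(x)\le C(1+r/x)^C$ by doubling. The logarithms of both bounds have bounded $\omega$-integrals. Splitting $[0,b]$ at the points $2^kr$ and using (S), we also get
\[
\int\log^+\frac{M(x)}{xw(x)}\,d\omega\le C\sum_{k\ge0}2^{-k/2}.
\]
This proves the upper bound in \eqref{chr}.

For the lower bound, fix an integer $m\ge1$ such that $4^m$ exceeds the doubling constant. Put $r'=\min(r,b)$, and subtract from $\widetilde\nu$ the uniform measure of mass $m$ on $[0,r']$. If $C_1$ is large, this removes at most half of the density. It lowers $\int\log|z-t|\,d\widetilde\nu(t)$ by $m\log(r+|z|)+O(1)$. So Lemma \ref{lem:disc} gives, after multiplication by a constant, a polynomial $q$ of degree $n-m$ with
\[
|q/E|\le C(1+x/r)^{-m}\ \text{ on }[0,b],\qquad|q/E|\ge c\ \text{ on }|z+r|\le r/2 .
\]
By doubling, $\int|q/E|^2d\mu\le CM(r)$. This proves \eqref{chr}.

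The Lagrange polynomials at the zeros $\eta_k$ of $\pi$ are orthogonal. Hence
\[
\mathcal K(z)=|\pi(z)|^2\sum_k\frac{a_k}{|z-\eta_k|^2},\qquad a_k>0 .
\]
The sum varies by a bounded factor on the disk in \eqref{chr}. So the harmonic function $\log|\pi/E|$ has bounded oscillation on that disk, and its gradient at $-r$ is $O(1/r)$. This proves the proposition for $r\ge C_1\ell$. For smaller $r$ both terms are bounded: the second by \eqref{U0}, and the first because it is positive and increasing in $r$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\delta_j=\sup_{0<r\le b_*}|U_j(r)-U_j^0(r)|$, which is finite. The polynomial $P_j$ is orthogonal with respect to $W\cdot E_{j'}\mu_j$, where $W=P_{j'}/E_{j'}$. On $J_j$ we have $|xW'/W|\le\delta_{j'}$. Lemma \ref{lem:half} and Proposition \ref{prop:one} give
\[
\delta_j\le C+1+\tfrac12\delta_{j'},\qquad j=1,2 .
\]
Therefore $\delta_1,\delta_2\le2C+2$. Together with \eqref{U0} this is \eqref{crit}. Proposition \ref{prop:crit} now proves Theorem \ref{thm:szego} for finite $\tau$.

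For fixed $N$, the number $\tau_{\vec n}$ increases with $n_1$ in steps of order $N^{-1/2}$. Suppose $\tau_{\vec n}\to+\infty$. Compare with multi-indices of the same size for which the parameter tends to a finite $\tau$. Lemma \ref{lem:inter} gives $\liminf\kappa_1/\kappa_2\ge k_1(\tau)/k_2(\tau)$ for every $\tau$. The right-hand side is unbounded, as the next section shows using only the finite case. The case $\tau_{\vec n}\to-\infty$ is symmetric.\qed

\section{Proof of Theorem \ref{thm:main} and Propositions \ref{prop:F} and \ref{prop:K}}\label{sec:main}

\paragraph{The limit functions.}
Apply Section \ref{sec:szego} to the weights $|x|^{\beta_j}$ on $[-1,0]$ and $[0,1]$. Every $\tau\in\mathbb R$ is a limit of $\tau_{\vec n}$, so Proposition \ref{prop:crit} gives the existence in Proposition \ref{prop:F} and all of Proposition \ref{prop:K}. Uniqueness follows from Propositions \ref{prop:asy} and \ref{prop:uni}. The differential equation is Lemma \ref{lem:ode}.

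For $\tau<\tau'$ we may use multi-indices of the same size, and hence the same scale. By Lemma \ref{lem:inter}, passing from $\tau$ to $\tau'$ moves each zero of $F_1$ weakly inwards and each zero of $F_2$ weakly outwards. Some zero must move, since the two pairs differ. So $k_1/k_2$ is strictly increasing.

\paragraph{Part (a).}
Suppose that $\kappa_1/\kappa_2\to t\in(0,\infty)$. Apply Proposition \ref{prop:comp} at the scale $1/\kappa$. In any limit point both functions are nonconstant. By Proposition \ref{prop:asy} the limit point is a dilate of the pair with some parameter $\tau$, and $t=k_1(\tau)/k_2(\tau)$. This relation determines $\tau$, and the normalization determines the dilation. So $P_j(\ell z)\to F_j(z)$ with $\ell=k_2(\tau)/\kappa_2$. In particular \eqref{crit} holds, and Proposition \ref{prop:crit} gives (a).

\paragraph{Part (c) and surjectivity.}
Fix compactly supported measures satisfying (R). For fixed $N$, the ratio $\kappa_1/\kappa$ increases from $0$ to $1$ as $n_1$ runs from $0$ to $N$. We claim that its largest step tends to $0$.

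If not, there are two sequences of neighboring multi-indices along which the ratio has different limits. By Lemma \ref{lem:inter} their functions $U_j$ differ by at most $2$. If one limit lies in $(0,1)$, that sequence satisfies \eqref{crit}. So does the other, with the same $\ell$ and $\tau$, and the limits coincide. The remaining possibility is that the limits are $0$ and $1$. Rescale by the larger of the two values of $\kappa$. On one half-line, one polynomial then has a limit with infinitely many zeros, while $U_j\to0$ for the other. This contradicts the bound $2$.

So for every $t\in(0,\infty)$ there are $\vec n(N)$ with $\kappa_1/\kappa_2\to t$. The proof of (a) shows that $t=k_1(\tau)/k_2(\tau)$ for some $\tau$, which proves surjectivity.

The indices $\vec n(N)+e_1$ satisfy \eqref{crit} with the scale $\ell_N$. They have the same size as $\vec n(N+1)$ and the same limit of $\kappa_1/\kappa_2$. At a fixed size, $\kappa_1$ and $\kappa_2$ vary in opposite directions. So the two sequences have asymptotically equal $\kappa_2$, and $\ell_{N+1}/\ell_N\to1$.

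\paragraph{Part (b).}
Write $\beta=\beta_2$, and rescale so that $\ell=1$ and the measures are flat. Proposition \ref{prop:comp} and Lemma \ref{lem:bessel} give $P_1\to1$ and $P_2\to B_\beta$. In particular the limit of $U_2(r)$ is $\sqrt r+O(1)$.

By Lemma \ref{lem:inter} and Corollary \ref{cor:scale}, Proposition \ref{prop:comp} also applies to $P^{[i]}$ at this scale. Any limit of $P_1^{[i]}$ has finitely many zeros, so it equals $1$. Comparing the growth of $U_2$ gives $P^{[1]}\to B_\beta$ and $P^{[2]}\to B_{\beta+1}$. Thus columns $0$ and $2$ of $Y^L$ converge.

By Fatou's lemma, $R_1(1)$, $R_1^{[1]}(1)$ and $R_1^{[2]}(1)$ tend to $+\infty$. Let $A$ be their sum. In \eqref{RL} with $j=1$, any bounded range of $x$ makes a bounded contribution, and $P_1\to1$. Hence $R_1^L(z)/R_1(1)\to1$, and likewise for the other two systems. Along a subsequence we get
\[
Y^L\diag(1,A^{-1},1)\to\begin{pmatrix}B_\beta&-a_0&\psi_2^L\\ zB_\beta&a_1&z\psi_2^L\\ zB_{\beta+1}&-a_2z&*\end{pmatrix},\qquad a_i\ge0,\quad a_0+a_1+a_2=1 .
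\]
The determinant is constant by Lemma \ref{lem:CD}. It also equals $(a_1+a_0z)D(z)$, where $D$ is entire and
\[
D(0)=\lim D_2=\int_0^\infty B_{\beta+1}(x)^2x^\beta dx=\Gamma(\beta+1)\Gamma(\beta+2).
\]
This forces $a_0=0$.

Next, $T=(P^{[2]}-P)/z$ is a multiple of the type II polynomial of index $(n_1,n_2-1)$ for $(|x|\mu_1,x^2\mu_2)$. Since $T(0)\to(\beta+1)^{-1}-(\beta+2)^{-1}>0$, the multiple is positive. Therefore
\[
R_1(1)-R_1^{[2]}(1)=\int\frac{T(x)|x|}{1-x}\,d\mu_1(x)>0 .
\]
So $a_2\le a_0=0$ and $a_1=1$. Inserting the limit matrix in Lemma \ref{lem:CD} gives $K_1=O(1/A)\to0$ and the stated limit of $K_2$.\qed

\begin{remark}
In Theorem \ref{thm:szego}, condition (S) cannot be replaced by positivity almost everywhere. Take $w_1=1$ on $[-1,0]$ and $w_2=\sum_{k\ge1}\varepsilon_k\chi_{[0,1-2^{-k}]}$ with $\varepsilon_k>0$. For the $k$-th partial sum we have $b_2<b_1$, so $\tau_{(n,n)}\to-\infty$. Hence $\kappa_1/\kappa_2<1/k$ for some $n\ge k$. This inequality persists if the later coefficients are small enough. For the resulting weight, $\kappa_1/\kappa_2\to0$ along a sequence of diagonal indices, although \eqref{params} with $b_1=b_2=1$ gives $\tau_{(n,n)}=0$.
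\end{remark}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection{The upper bound}

We first state what we take from the steepest descent analysis in \cite[Sections 4, 5]{DK11} and \cite[Sections 3--5]{DK12}. Let $U_0$ be the disk $|z|<n^{-1/2}$, and put $\mathcal D(z)=\diag(z^{1/3},1,z^{-1/3})$.

\emph{Local data.} There are functions $f$ and $\widetilde\tau$ and an invertible matrix $\mathcal E$, analytic in a fixed neighborhood of $0$ uniformly for $a$ near $-1$. For bounded $x$,
\begin{equation}\label{ftau}
n^{3/2}f(\ell x)=x\big(1+O(n^{-1/2})\big),\qquad n^{1/2}\widetilde\tau(\ell x)=\tau+O(n^{-1/2}).
\end{equation}
The prefactor of the local parametrix is
\[
\mathcal E_n(z)=n^{-\beta/2}e^{-n\widetilde\tau(z)^2/6}\,\mathcal E(z)\,\mathcal D(n^{-3/2}).
\]

\emph{The error matrix.} The matrix $\mathcal R$, called $R_0$ in those papers, is analytic in $U_0$ and tends to $I$ at infinity. Its jump is $I+O(1/n)$ on two fixed circles around the outer endpoints, and $I+O(e^{-n^c})$ on the lips of the lenses. On $\partial U_0$ the jump is
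\begin{equation}\label{jump}
\mathcal E(z)\mathcal D(f(z))\big(I+O(n^{-1/3})\big)\mathcal D(f(z))^{-1}\mathcal E(z)^{-1}.
\end{equation}
This is the matching condition. It comes from the expansion of the model parametrix $\Psi$ at the point $n^{3/2}f(z)$, whose modulus is of order $n$.

\emph{The kernel.} Let $\mathbf r_1(\zeta;\tau)=(-1,1,0)\Psi_+^{-1}$ on the negative axis. On the positive axis let $\mathbf r_2=(-1,0,1)\Psi_+^{-1}$ and $\mathbf q=(2\pi i)^{-1}\zeta^{-\beta}\Psi_+(1,0,1)^T$. The contour integrals in \cite{DK12} show that these vectors extend to entire functions of $(\zeta,\tau)$. Put $\widetilde w_j=w_j/|x|^\beta$. The kernel formula of \cite[Section 3]{DK12}, continued analytically to $x,y\in U_0$, reads
\begin{multline}\label{KRH}
(x-y)\widetilde w_j(y)K_j(x,y)=\big(n^{3/2}f(x)/x\big)^\beta\,
\mathbf r_j\big(n^{3/2}f(y);n^{1/2}\widetilde\tau(y)\big)\\
\times\mathcal M(x,y)\,\mathbf q\big(n^{3/2}f(x);n^{1/2}\widetilde\tau(x)\big),
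\end{multline}
where $\mathcal M(x,y)=\mathcal E_n(y)^{-1}\mathcal R(y)^{-1}\mathcal R(x)\mathcal E_n(x)$.

In \cite{DK12} it is shown that $\mathcal M(\ell x,\ell y)=I+O(n^{-1/6})$. The obstacle is that the jump \eqref{jump} does not tend to $I$; see \cite{Mol} for a general treatment of such matching problems. Here a constant conjugation removes the obstacle. Put
\[
\mathcal A=\mathcal E(0)\mathcal D(n^{-1/2}),\qquad\widehat{\mathcal R}=\mathcal A^{-1}\mathcal R\mathcal A .
\]
Conjugation by $\mathcal D(n^{-1/2})$ costs at most a factor $n^{1/3}$. So $\mathcal A^{-1}\mathcal E(z)\mathcal D(f(z))$ and its inverse are bounded on $\partial U_0$. The jump of $\widehat{\mathcal R}$ is therefore $I+O(n^{-1/3})$ on $\partial U_0$ and $I+O(n^{-2/3})$ elsewhere. Its distance from $I$ in $L^2$ is $O(n^{-7/12})$.

The Cauchy operators on these contours are uniformly bounded in $L^2$. The standard small norm estimate and the Cauchy--Schwarz inequality give $\widehat{\mathcal R}=I+O(n^{-1/3})$ on $|z|\le n^{-1/2}/2$. By Cauchy's estimate, for bounded $x$ and $y$,
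\[
\widehat{\mathcal R}(\ell y)^{-1}\widehat{\mathcal R}(\ell x)=I+O(n^{-4/3}).
\]
We also have
\[
\mathcal A^{-1}\mathcal E(\ell x)\mathcal D(n^{-3/2})=\big(I+O(n^{-7/6})\big)\mathcal D(n^{-1}).
\]
The scalar factors in $\mathcal E_n(\ell x)$ and $\mathcal E_n(\ell y)$ have ratio $1+O(n^{-1/2})$, by \eqref{ftau}. Hence
\[
\mathcal M(\ell x,\ell y)=\big(1+O(n^{-1/2})\big)\,\mathcal D(n^{-1})^{-1}\big(I+O(n^{-7/6})\big)\mathcal D(n^{-1})=I+O(n^{-1/2}).
\]
Insert this and \eqref{ftau} in \eqref{KRH}, and use $m_j=\widetilde w_j(0)\ell^{\beta+1}(1+O(\ell))$. We obtain
\[
(x-y)\,m_jK_j(\ell x,\ell y)=\mathbf r_j(y;\tau)\mathbf q(x;\tau)+O(n^{-1/2})
\]
on compact subsets of $\mathbb C^2$. The maximum principle allows us to divide by $x-y$. The limit is $\KK_j(x,y;\tau)$ by Theorem \ref{thm:szego}.

\subsection{Optimality}

Let $\tau=0$ and $w(x)=(1+x)^\alpha|x|^\beta(1-x)^\gamma$. Suppose that the error is $o(n^{-1/2})$ locally uniformly on $\mathbb C^2$. By Lemma \ref{lem:CD},
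\[
P^{[j]}(\ell x)=F^{[j]}(x)+o(n^{-1/2}).
\]
The orthogonality relations show that $(P^{[1]}-P^{[2]})/x$ is a multiple of $\widehat P$, the normalized type II polynomial of index $(n-1,n-1)$ for the weight $x^2w$.

The limit $Q=(F^{[1]}-F^{[2]})/x$ is not identically zero. Indeed, suppose that one pair $(F_1,F_2)$ solved both problems, and let $\eta$ be a zero of $F_2$. Then $\int_0^\infty F_2F\,x^{\beta+k}(x-\eta)^{-1}dx$ would vanish for $k=0$ and $k=1$. This gives $\int_0^\infty F_2F\,x^\beta dx=0$, which is impossible.

By Section \ref{sec:szego}, $\widehat P(\ell x)$ converges to a function equal to $1$ at the origin. Hence $Q(0)\ne0$, and
\[
\ell\widehat P'(0)=Q'(0)/Q(0)+o(n^{-1/2}).
\]
On the other hand, the Rodrigues formula for Jacobi--Angelesco polynomials \cite{Kal} says that $x^2w\widehat P$ is a multiple of
\[
\frac{d^{\,n-1}}{dx^{n-1}}\big[x^{n+1}(1-x^2)^{n-1}w(x)\big].
\]
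Comparing the first two coefficients at $0$ gives
\[
\ell\widehat P'(0)=\frac{(n-1)(\alpha-\gamma)}{\sqrt2\,(\beta+3)\,n^{3/2}} .
\]
For $\alpha\ne\gamma$ this is not a constant plus $o(n^{-1/2})$. The contradiction completes the proof.\qed

\end{document}
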